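# A short proof of homogenization for non-local convolution operators under non-diffusive scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piatnitski and Zhizhina proved that a non-symmetric convolution-type equation, periodic on the space scale $\varepsilon$ and the time scale $\varepsilon^\alpha$ with $0<\alpha<2$, homogenizes in a moving frame. We give a short, self-contained proof of their theorem at full strength. We compare the evolution of a plane wave with a Gaussian exponential built from the exact mean and covariance. One identity on the torus then gives the asymptotics of both moments.

## 1. Introduction

Let $0<\alpha<2$, $k=\lfloor 1/(2-\alpha)\rfloor$ and $\mathbb T=\mathbb R/\mathbb Z$. Assume that

$$a\ge0,\qquad \int_{\mathbb R^d}a(z)\,dz=1,\qquad \int_{\mathbb R^d}|z|^2a(z)\,dz<\infty,$$

and that $\mu(\xi,\eta,s)$ is $1$-periodic in every variable, with

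$$0<\mu_-\le\mu\le\mu_+,\qquad \mu\in C^{k+1}\big(\mathbb T;L^\infty(\mathbb T^{2d})\big).$$

No symmetry is assumed. Let $u^\varepsilon$ solve

$$\partial_tu^\varepsilon(x,t)=\frac1{\varepsilon^{d+2}}\int_{\mathbb R^d}a\Big(\frac{x-y}\varepsilon\Big)\mu\Big(\frac x\varepsilon,\frac y\varepsilon,\frac t{\varepsilon^\alpha}\Big)\big(u^\varepsilon(y,t)-u^\varepsilon(x,t)\big)\,dy,\qquad u^\varepsilon(\cdot,0)=u_0. \tag{1}$$

**Theorem** (Piatnitski–Zhizhina [1, Theorem 2.1]). *There exist a symmetric positive definite matrix $\Theta$, vectors $b_0,\dots,b_k\in\mathbb R^d$ and a function $B_0\in C^1(\mathbb T;\mathbb R^d)$ with the following property. Put*

$$b^\varepsilon(t)=\sum_{j=0}^k\varepsilon^{-1+j(2-\alpha)}b_jt+\varepsilon^{\alpha-1}B_0(t/\varepsilon^\alpha), \tag{2}$$

*and let $u^0$ solve $\partial_tu^0=\operatorname{div}(\Theta\nabla u^0)$, $u^0(\cdot,0)=u_0$. Then for every $u_0\in L^2(\mathbb R^d)$ and $T>0$,*

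$$\sup_{0\le t\le T}\big\|u^\varepsilon(\cdot+b^\varepsilon(t),t)-u^0(\cdot,t)\big\|_{L^2(\mathbb R^d)}\to0\qquad(\varepsilon\to0). \tag{3}$$

*If $\alpha>1$, the last term of (2) may be omitted.*

Since $k=0$ for $\alpha<1$ and $k=1$ for $\alpha=1$, this covers all three forms of the frame stated in [1].

### Previous work

Piatnitski and Zhizhina treated time-independent coefficients in [2] (symmetric) and [3] (non-symmetric). They treated the diffusive scaling $\alpha=2$ in [4, 5]. Garnier [8] studied non-diffusive scalings for diffusions in a periodic potential. The more recent papers [6] and [7] obtain finer results, for time-independent coefficients and for $\alpha=2$ respectively, under a third-moment assumption. To my knowledge, [1] contains the only previous proof of the theorem.

That proof substitutes into (1) a two-scale expansion with $k+2$ correctors. It relies on:

- Fredholm theory, Krein–Rutman bounds for the invariant density, and a positivity argument for the effective matrix, all from [3];
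- Riesz projectors, for the time regularity of the correctors;
- a remainder estimate from [2];
- a weighted energy inequality, with two-sided bounds on the weight obtained as in [5];
- an intermediate parabolic equation, which is homogenized in turn using Aronson's estimates and compactness.

### What is new

The proof below needs neither the two-scale expansion nor any of these results. It uses the maximum principle, Taylor's formula for the exponential and elementary Fourier analysis. There are three lemmas.

1. One truncation of $a$ gives both mixing on the torus and stability in $L^1$ and $L^2$.
2. Let $\Phi$ be the *exact* solution whose initial value is the coordinate function, and let $S$ be its accumulated quadratic variation, divided by two. Then $\exp(i\kappa\cdot\Phi-S\kappa\cdot\kappa)$ almost solves the equation. There is one remainder, and its estimate involves neither $\alpha$ nor any derivative of $\mu$.
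3. One identity gives the asymptotics of $\Phi$ and $S$, and hence both $b^\varepsilon$ and $\Theta$.

Fourier inversion then gives uniform convergence, and $\|v\|_2^2\le\|v\|_1\|v\|_\infty$ gives (3).

Section 6 is not needed for the proof. It checks that our effective coefficients are those of [1]. It also shows that (3) holds, in a suitable frame, when $\mu$ is merely continuous in time. This partly answers the question about non-regular $\mu$ left open in [1].

**Sources of the ideas.** The mixing argument is Doeblin's. Lemma 2 is an analytic form of the characteristic-function proof of the martingale central limit theorem, applied to harmonic coordinates; compare Kozlov [9] and Sethuraman–Varadhan [10]. Identity (11) is the integration by parts of adiabatic theory [11, 12]. The adjoint solution $q$ and the recursion defining the $b_j$ appear in [1]. No result from these works is used in the proof.

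## 2. Mixing and stability

Let $0<\varepsilon\le1$ and put

$$\xi=x/\varepsilon,\qquad \tau=t/\varepsilon^2,\qquad \delta=\varepsilon^{2-\alpha},$$

so that $t/\varepsilon^\alpha=\delta\tau$. Define

$$\nu_s(\xi,z)=a(z)\mu(\xi,\xi-z,s),\qquad D_zv(\xi)=v(\xi-z)-v(\xi),\qquad A(s)v=\int_{\mathbb R^d}\nu_s\,D_zv\,dz.$$

Equation (1) becomes $Hu=0$, where $H=\partial_\tau-A(\delta\tau)$. By Young's inequality, $A(s)$ is bounded on every $L^p(\mathbb R^d)$, $1\le p\le\infty$, and is $C^{k+1}$ in $s$ in operator norm.

For periodic $v$, let $\langle v\rangle$ be its mean over $\mathbb T^d$, and let $\operatorname{osc}v=\operatorname{ess\,sup}v-\operatorname{ess\,inf}v$. Vectors and matrices are treated entry by entry. Constants $C$, and those in $O(\cdot)$, do not depend on $\varepsilon$, on the space and time variables, or on the frequency $\kappa$ used below.

The operator $K(s)=A(s)+\mu_+$ satisfies $K(s)v\ge\mu_-\,a*v$ for $v\ge0$. The solution operator of $Hu=0$ from time $\sigma$ to time $\tau\ge\sigma$ is

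$$U(\tau,\sigma)=e^{-\mu_+(\tau-\sigma)}\sum_{n\ge0}\ \int_{\sigma<r_1<\dots<r_n<\tau}K(\delta r_n)\cdots K(\delta r_1)\,dr. \tag{4}$$

Each term is given by a non-negative kernel, and $U1=1$ because $A1=0$. Thus $U$ is integration against a probability kernel. In particular, it is a contraction on $L^\infty$, and $|Uv|^p\le U|v|^p$ for $p=1,2$. It also commutes with integer translations.

**Lemma 1.** *There are constants $c\in(0,1)$ and $\gamma,C>0$, depending only on $a$ and $\mu_\pm$, such that:*

*(a) $U(\tau,\sigma)v\ge c\langle v\rangle$ if $0\le v\in L^\infty(\mathbb T^d)$ and $\tau\ge\sigma+1$;*

*(b) $\operatorname{osc}U(\tau,\sigma)v\le Ce^{-\gamma(\tau-\sigma)}\operatorname{osc}v$ for real $v\in L^\infty(\mathbb T^d)$;*

*(c) $\|U(\tau,0)v\|_{L^p(\mathbb R^d)}\le C\|v\|_{L^p(\mathbb R^d)}$ for $p=1,2$.*

*Proof.* Let $\tilde a(z)=\sum_{l\in\mathbb Z^d}a(z+l)$ and $h=\min(\tilde a,N)$, with $N$ so large that

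$$\langle\tilde a-h\rangle\le\frac{\mu_-}{2\mu_+}. \tag{5}$$

In particular $\langle h\rangle\ge1/2$.

(a) The Fourier coefficients $\hat h(l)$ are square summable. Also $|\hat h(l)|<\langle h\rangle$ for $l\ne0$, because $e^{2\pi il\cdot z}$ is not constant on any set of positive measure. By dominated convergence, there is $n\ge2$ with $\sum_{l\ne0}|\hat h(l)/\langle h\rangle|^n\le1/2$. The $n$-fold convolution of $h$ on the torus therefore satisfies $h^{*n}\ge\langle h\rangle^n/2$. Keeping only the $n$-th term of (4) gives

$$U(\sigma+1,\sigma)v\ge e^{-\mu_+}\frac{\mu_-^n}{n!}\,h^{*n}*v\ge c\langle v\rangle .$$

Applying $U(\tau,\sigma+1)$ preserves this lower bound.

(b) Apply (a) to $v-\operatorname{ess\,inf}v$ and to $\operatorname{ess\,sup}v-v$. This gives $\operatorname{osc}U(\sigma+1,\sigma)v\le(1-c)\operatorname{osc}v$. Now iterate, noting that $U$ never increases oscillation.

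(c) For $0\le r\le\tau$ let $q(r)=U(\tau,\tau-r)^*1$, where the star denotes the adjoint of an operator on $L^1(\mathbb R^d)$. Then $q$ is non-negative and periodic, $q(0)=1$, and $M=\sup_{r\le\tau}\|q(r)\|_\infty$ is finite. With $s=\delta(\tau-r)$,

$$\partial_rq(\xi)=\int\nu_s(\xi+z,z)\,q(\xi+z)\,dz-q(\xi)\int\nu_s(\xi,z)\,dz .$$

The right side has mean zero, so $\langle q(r)\rangle=1$. Splitting $\tilde a=h+(\tilde a-h)$ and using (5), we get

$$\partial_rq+\mu_-q\le\mu_+\int_{\mathbb T^d}\tilde a(z)\,q(\xi+z)\,dz\le\mu_+N+\frac{\mu_-}2M .$$

Integration gives $M\le1+\mu_+N/\mu_-+M/2$, that is, $M\le2+2\mu_+N/\mu_-$. Finally,

$$\int|U(\tau,0)v|^p\le\int U(\tau,0)|v|^p=\int q(\tau)|v|^p\le M\int|v|^p.\qquad\square$$

The solution of $Hv=g$, $v(0)=0$, is $Gg(\tau)=\int_0^\tau U(\tau,\sigma)g(\sigma)\,d\sigma$. By the contraction property and Lemma 1(b),

$$\|Gg(\tau)\|_\infty\le\int_0^\tau\|g(\sigma)\|_\infty\,d\sigma,\qquad \operatorname{osc}Gg(\tau)\le C\sup_\sigma\|g(\sigma)\|_\infty . \tag{6}$$

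The second bound is for real $g$ that are periodic in $\xi$.

## 3. Gaussian approximation of plane waves

For a function $g$ of $s$, write $g^\delta(\tau)=g(\delta\tau)$. Define

$$f(s)=\int\nu_s\,z\,dz,\qquad m=Gf^\delta,\qquad Q(\tau)=\frac12\int\nu_{\delta\tau}\,\big(z+D_zm(\tau)\big)^{\otimes2}dz,\qquad S=GQ,$$

where $v^{\otimes2}=v\otimes v$. All four functions are periodic in $\xi$.

By (6), $\operatorname{osc}m\le C$. Hence $Q$ is bounded, since $a$ has a second moment, and (6) applies to $S$ as well:

$$\operatorname{osc}m(\tau)\le C,\qquad \operatorname{osc}S(\tau)\le C. \tag{7}$$

The matrix $S$ is symmetric and non-negative, because $Q$ is and $U$ preserves positivity.

Put $\Phi=\xi-m$. The coordinate function satisfies $A(s)\xi=-f(s)$, so

$$H\Phi=0,\qquad HS=\frac12\int\nu_{\delta\tau}\,(D_z\Phi)^{\otimes2}dz. \tag{8}$$

(In probabilistic terms, $\Phi$ and $2S$ are the mean and covariance of the kernel of $U(\tau,0)$. We do not need this fact.)

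Let $e_\kappa(\xi)=e^{i\kappa\cdot\xi}$ and $\rho=1+|z|$, and set

$$\omega(r)=\int a(z)\,\rho^2\min(1,r\rho)\,dz.$$

By dominated convergence, $\omega(r)\to0$ as $r\to0$.

**Lemma 2.** *For $\kappa\in\mathbb R^d$ with $|\kappa|\le1$ and all $\tau\ge0$,*

$$\big\|U(\tau,0)e_\kappa-\exp\big(i\kappa\cdot\Phi(\tau)-S(\tau)\kappa\cdot\kappa\big)\big\|_\infty\le C\tau|\kappa|^2\omega(|\kappa|).$$

*Proof.* Let $\psi=i\kappa\cdot\Phi-S\kappa\cdot\kappa$ and $w=e^\psi$. Then $|w|\le1$ and $w(0)=e_\kappa$. Write $D_z\psi=iy-\beta$, where $y=\kappa\cdot D_z\Phi$ and $\beta=(D_zS)\kappa\cdot\kappa$. By (7),

$$|y|\le C|\kappa|\rho,\qquad|\beta|\le C|\kappa|^2 .$$

By (8), $\partial_\tau\psi=\int\nu_{\delta\tau}\,(iy-\beta-y^2/2)\,dz$. Since $D_zw=w\,(e^{iy-\beta}-1)$, it follows that

$$Hw=-w\int\nu_{\delta\tau}\Big[e^{iy-\beta}-1-iy+\beta+\frac{y^2}2\Big]dz .$$

The bracket equals

$$\Big(e^{iy}-1-iy+\frac{y^2}2\Big)+e^{iy}\big(e^{-\beta}-1+\beta\big)+\beta\big(1-e^{iy}\big).$$

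By Taylor's formula, its modulus is at most

$$\min(y^2,|y|^3)+C\beta^2+|\beta||y|\le C|\kappa|^2\rho^2\min(1,|\kappa|\rho).$$

Thus $\|Hw\|_\infty\le C|\kappa|^2\omega(|\kappa|)$. Since $w-U(\cdot,0)e_\kappa=G(Hw)$, the first bound in (6) completes the proof. $\square$

## 4. The mean and the covariance

Let $\Pi v=v-\langle v\rangle$, and let $X$ be the space of mean-zero functions in $L^\infty(\mathbb T^d)$. Fix $s$. Since $A(s)$ annihilates constants, the operator $\Pi A(s)$ on $X$ generates the semigroup $\Pi e^{\tau A(s)}$. This semigroup decays exponentially, by Lemma 1(b) for the time-independent coefficient $\mu(\cdot,\cdot,s)$. Its integral over $\tau>0$ is therefore a bounded inverse of $-\Pi A(s)$ on $X$. Put

$$R(s)=\big(-\Pi A(s)|_X\big)^{-1}\Pi .$$

Operator inversion is smooth, so $R$ is periodic and $C^{k+1}$ in $s$.

Write $\mathcal C^n=C^n(\mathbb T;L^\infty(\mathbb T^d))$. If $g\in\mathcal C^n$ with $n\le k+1$, then $(Rg)(s)=R(s)g(s)$ also belongs to $\mathcal C^n$. Moreover $\Pi(g+ARg)=0$, so

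$$\bar g:=g+ARg\quad\text{depends only on }s. \tag{9}$$

We now define the effective coefficients. A prime denotes $\partial_s$. Let $f_0=f$ and, for $0\le j\le k$, let

$$f_{j+1}=-(Rf_j)',\qquad b_j=\int_0^1\bar f_j(s)\,ds,\qquad B_j(s)=\int_0^s\big(\bar f_j(r)-b_j\big)dr .$$

Then $f_j\in\mathcal C^{k+1-j}$, and each $B_j$ is periodic and $C^1$. Define $b^\varepsilon$ by (2), and set

$$P(s)=\frac12\int\nu_s\,\big(z+D_z(Rf)(s)\big)^{\otimes2}dz,\qquad\Theta=\int_0^1\bar P(s)\,ds. \tag{10}$$

Then $P\in\mathcal C^1$ and $\Theta$ is symmetric.

**Lemma 3.** *As $\varepsilon\to0$, uniformly for $t\in[0,T]$,*

$$\big\|\varepsilon\,m(t/\varepsilon^2)-b^\varepsilon(t)\big\|_\infty\to0,\qquad\big\|\varepsilon^2S(t/\varepsilon^2)-t\Theta\big\|_\infty\to0 .$$

*The matrix $\Theta$ is positive definite.*

*Proof.* Let $g\in\mathcal C^1$. By (9), the function $v(\tau)=\int_0^\tau\bar g(\delta\sigma)\,d\sigma+(Rg)(\delta\tau)$ satisfies $Hv=\big(g+\delta(Rg)'\big)^\delta$. Duhamel's formula gives

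$$Gg^\delta(\tau)=\int_0^\tau\bar g(\delta\sigma)\,d\sigma+(Rg)(\delta\tau)-U(\tau,0)(Rg)(0)-\delta\,G\big[((Rg)')^\delta\big](\tau). \tag{11}$$

The second and third terms on the right are $O(1)$.

*The mean.* For $g=f_j$ with $0\le j\le k$, identity (11) reads

$$Gf_j^\delta=b_j\tau+\delta^{-1}B_j(\delta\tau)+O(1)+\delta\,Gf_{j+1}^\delta .$$

Multiply by $\delta^j$ and sum over $j$. We have $Gf^\delta_{k+1}=O(\tau)$ by (6), and $\delta^{j-1}B_j=O(1)$ for $j\ge1$. Hence

$$m(\tau)=\sum_{j=0}^k\delta^jb_j\tau+\delta^{-1}B_0(\delta\tau)+O(1+\delta^{k+1}\tau).$$

In the original variables,

$$\varepsilon\,m(t/\varepsilon^2)=b^\varepsilon(t)+O\big(\varepsilon+t\,\varepsilon^{(k+1)(2-\alpha)-1}\big).$$

The last exponent is positive by the definition of $k$.

*The covariance.* Take $g=f$ in (11). The first term on the right is constant in $\xi$, so Lemma 1(b) and (6) give

$$\operatorname{osc}\big(m(\tau)-(Rf)(\delta\tau)\big)\le C(e^{-\gamma\tau}+\delta).$$

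The vectors $z+D_zm$ and $z+D_zRf$ that define $Q$ and $P$ are both $O(1+|z|)$. Therefore $\|Q(\tau)-P(\delta\tau)\|_\infty\le C(e^{-\gamma\tau}+\delta)$. Using (6), and then (11) with $g=P$, we obtain

$$S(\tau)=GP^\delta(\tau)+O(1+\delta\tau)=\int_0^\tau\bar P(\delta\sigma)\,d\sigma+O(1+\delta\tau)=\tau\Theta+O(\delta^{-1}+\delta\tau).$$

Thus $\varepsilon^2S(t/\varepsilon^2)=t\Theta+O(\varepsilon^\alpha+t\,\varepsilon^{2-\alpha})$.

*Positivity.* Let $\lambda\in\mathbb R^d\setminus\{0\}$. Since $\langle D_zm\rangle=0$, Jensen's inequality gives

$$\langle Q(\sigma)\lambda\cdot\lambda\rangle\ge\frac{\mu_-}2\int a(z)(\lambda\cdot z)^2dz=:\ell .$$

Here $\ell>0$, because hyperplanes have Lebesgue measure zero. By Lemma 1(a), $S(\tau)\lambda\cdot\lambda\ge c\ell(\tau-1)$. Take $\tau=\varepsilon^{-2}$, multiply by $\varepsilon^2$ and let $\varepsilon\to0$. This gives $\Theta\lambda\cdot\lambda\ge c\ell>0$. $\square$

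## 5. Proof of the theorem

Let $E^\varepsilon_\lambda(x,t)=\big(U(t/\varepsilon^2,0)e_{\varepsilon\lambda}\big)(x/\varepsilon)$ be the solution of (1) with initial value $e^{i\lambda\cdot x}$. Put

$$\Delta_\varepsilon(\lambda)=\sup_{0\le t\le T}\Big\|E_\lambda^\varepsilon(x,t)-e^{i\lambda\cdot(x-b^\varepsilon(t))-t\Theta\lambda\cdot\lambda}\Big\|_{L^\infty_x}\le2 .$$

Fix $\lambda$ and apply Lemma 2 with $\kappa=\varepsilon\lambda$ and $\tau=t/\varepsilon^2$. The error there is at most $CT|\lambda|^2\omega(\varepsilon|\lambda|)$, which tends to zero. The exponent is $i\lambda\cdot(x-\varepsilon m)-\varepsilon^2S\lambda\cdot\lambda$. So Lemma 3 shows that $\Delta_\varepsilon(\lambda)\to0$.

Suppose first that $u_0$ is a Schwartz function, and write $u_0(x)=\int e^{i\lambda\cdot x}\varphi(\lambda)\,d\lambda$ with $\varphi\in L^1$. Since $U$ is given by a probability kernel, Fubini's theorem yields $u^\varepsilon=\int E^\varepsilon_\lambda\,\varphi(\lambda)\,d\lambda$. Likewise $u^0=\int e^{i\lambda\cdot x-t\Theta\lambda\cdot\lambda}\varphi(\lambda)\,d\lambda$. By dominated convergence, the difference $V^\varepsilon(x,t)=u^\varepsilon(x,t)-u^0(x-b^\varepsilon(t),t)$ satisfies

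$$\sup_{t\le T}\|V^\varepsilon(t)\|_\infty\le\int\Delta_\varepsilon(\lambda)\,|\varphi(\lambda)|\,d\lambda\to0 .$$

Rescaling $x$ does not change operator norms, and the heat semigroup contracts $L^1$ and $L^2$. So Lemma 1(c) gives, for any $u_0\in L^p(\mathbb R^d)$,

$$\|V^\varepsilon(t)\|_p\le C\|u_0\|_p,\qquad p=1,2. \tag{12}$$

For Schwartz data it follows that $\|V^\varepsilon(t)\|_2^2\le\|V^\varepsilon(t)\|_1\|V^\varepsilon(t)\|_\infty\to0$ uniformly on $[0,T]$. After a translation in $x$, this is (3). By linearity, density and (12) with $p=2$, it extends to every $u_0\in L^2(\mathbb R^d)$.

If $\alpha>1$, the last term of (2) tends to zero uniformly. Lemma 3, and hence the argument above, remains valid without that term. $\blacksquare$

## 6. Two complements

### The coefficients agree with those of [1]

In [1] the coefficients are expressed through the function $p(\cdot,s)$ with $A(s)^*p=0$ and $\langle p\rangle=1$. Multiplying (9) by $p$ and averaging gives $\bar g=\langle gp\rangle$. The mean-zero correctors of [1] are therefore $\chi_{j+1}=-Rf_j$, and the functions $F_{j+1}$ there are our $\bar f_j$. So $b_0,\dots,b_k$ and $B_0$ agree.

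For $\chi=-Rf$ we have $A\chi=f-\bar f$ and

$$\int\nu_s(D_z\chi)^{\otimes2}dz=A(\chi\otimes\chi)-2\operatorname{sym}(\chi\otimes A\chi),$$

where $\operatorname{sym}$ denotes the symmetric part. Expanding (10) gives

$$P=\operatorname{sym}\Big[\chi\otimes\bar f+\int\nu_s\Big(\frac12z\otimes z-z\otimes\chi(\xi-z)\Big)dz\Big]+\frac12A(\chi\otimes\chi).$$

Averaging against $p$ removes the last term. Thus $\bar P(s)$ is the symmetric part of the matrix $\theta(s)$ of [1], and the homogenized equations coincide.

### Coefficients that are only continuous in time

**Proposition.** *Replace the $C^{k+1}$ assumption by $\mu\in C(\mathbb T;L^\infty(\mathbb T^{2d}))$. Then (3) holds for every $0<\alpha<2$, with the positive definite matrix $\Theta$ of (10) and the frame $b^\varepsilon(t)=\varepsilon\langle m(t/\varepsilon^2)\rangle$.*

*Proof.* Lemmas 1 and 2 and the definitions of $R$, $P$ and $\Theta$ need only continuity. So it suffices to recover Lemma 3. Its assertion about $m$ now follows from (7).

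For $g\in\mathcal C^0$, put $\zeta(s)=\delta^{-1/2}\int_s^{s+\sqrt\delta}(Rg)(r)\,dr$. Then $\zeta-Rg\to0$ and $\delta\zeta'\to0$ uniformly as $\delta\to0$. Repeating the derivation of (11) with $\zeta$ in place of $Rg$ gives

$$Gg^\delta(\tau)=\int_0^\tau\bar g(\delta\sigma)\,d\sigma+\zeta(\delta\tau)-U(\tau,0)\zeta(0)-G\big[\big(A(Rg-\zeta)+\delta\zeta'\big)^\delta\big](\tau).$$

The last source term is uniformly $o(1)$. As in Lemma 3, taking $g=f$ gives $\|Q(\tau)-P(\delta\tau)\|_\infty\le Ce^{-\gamma\tau}+o(1)$. Taking $g=P$ then gives $S(\tau)=\tau\Theta+O(\delta^{-1})+o(1)\tau$, which is the assertion about $S$. The proof of positivity is unchanged. $\square$
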